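\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{quest}{Question}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}^{n-1}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The Minkowski problem for additive eigenvalues]{The Hadamard formula and the Minkowski problem for the additive eigenvalues of viscous Hamilton--Jacobi equations}
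\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We develop a Brunn--Minkowski theory for the additive eigenvalue of the state-constraint problem for $H(Du)-f(x)-\Delta u=c$ on bounded convex domains, with $f$ convex. The Hamiltonian has growth of any order $p>1$ and need not be convex, even or homogeneous. We show that the eigenvalue is concave under Minkowski addition, with equality only for translates. We prove a Hadamard variational formula at every convex domain, without any smoothness of the boundary. The density in this formula is a boundary trace of the Mather measure, and we show that it is integrable and positive almost everywhere. Finally, we solve the associated Minkowski problem. For constant $f$, a measure on the sphere is the first variation of the additive eigenvalue at some convex domain if and only if it satisfies Minkowski's classical conditions, and the domain is then unique up to translation.
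\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain. The ergodic problem with state constraints asks for a constant $c$ and a function $u$ such that
\begin{equation}\label{eq:cell}\tag{$0,\Omega$}
\begin{cases}
H(Du(x))-f(x)-\Delta u(x)\le c&\text{in }\Omega,\\
H(Du(x))-f(x)-\Delta u(x)\ge c&\text{on }\overline\Omega.
\end{cases}
\end{equation}
A viscosity coefficient $\varepsilon>0$ can be removed by division. For $H(\xi)=|\xi|^p$ and smooth domains, Lasry and Lions \cite{LL} showed that there is exactly one such constant. The solution is continuous up to the boundary if $p>2$, and it tends to $+\infty$ at the boundary if $1<p\le2$. The constant is the additive eigenvalue
\begin{equation}\label{eq:def-c}
c_\Omega=\inf\big\{c\in\R:\ H(Dw)-f-\Delta w\le c\text{ in }\Omega\text{ has a viscosity solution }w\in \mathrm C(\Omega)\big\}.
\end{equation}

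If $H(\xi)=|\xi|^2$, then $w=e^{-u}$ is the first Dirichlet eigenfunction of $-\Delta+f$, with eigenvalue $-c_\Omega$. For $f=0$, three classical theorems describe how this number depends on a convex domain. It satisfies a Brunn--Minkowski inequality (Brascamp and Lieb \cite{BL}), whose equality cases were found by Colesanti \cite{Col}. Its first variation is given by Hadamard's formula, that is, by the image of the measure $|Dw|^2\,d\cH$ on $\partial\Omega$ under the Gauss map. And this image can be prescribed: the corresponding Minkowski problem was solved by Jerison \cite{J2}, with uniqueness following from \cite{Col}.

Much less is known for other Hamiltonians, where the linear equation and its Rayleigh quotient are not available. Monotonicity and continuity properties of $\Omega\mapsto c_\Omega$ appear in \cite{BPT}. Bozorgnia, Kwon and Tu \cite{BKT} treat $H(\xi)=|\xi|^p$ with $p>2$ along the dilations $(1+\lambda)\Omega$. They express the one-sided derivatives in $\lambda$ through Mather measures and ask whether these derivatives agree. They obtain a boundary formula for the derivative only when $p=2$.

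In this paper we prove all three classical theorems for a general Hamiltonian of power growth.

\subsection{Assumptions and main results}
The following hypotheses are in force everywhere below.
\begin{itemize}
\item[$(\mathcal A_1)$] $H\in \mathrm C^1(\R^n)$, and there are $p>1$, $\alpha>1$ and $\Lambda\ge1$ such that $H$ is of class $\mathrm C^2$ in $\{|\xi|>\Lambda\}$ and
\[
H(\xi)\ge\Lambda^{-1}|\xi|^p,\qquad |D^2H(\xi)|\le\Lambda|\xi|^{p-2},\qquad \xi\cdot DH(\xi)\ge\alpha H(\xi)\qquad\text{for }|\xi|>\Lambda .
\]
\item[$(\mathcal A_2)$] $f\in \mathrm C^1(\R^n)$ is convex.
\end{itemize}
Examples are $|\xi|^p$ and $|\xi|^p+a\cdot\xi$ for every $p>1$, and the double well $(|\xi|^2-1)^2$.

Let $\cK$ be the family of nonempty, bounded, open and convex subsets of $\R^n$. The support function of $\Omega\in\cK$ is $h_\Omega(\nu)=\sup_{x\in\Omega}x\cdot\nu$. Convergence in $\cK$ means uniform convergence of support functions on $\Sph$. The outer unit normal $\n(z)$ is unique for $\cH$-almost every $z\in\partial\Omega$.

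\begin{defn}\label{def:steep}
A \emph{steep solution} on $\Omega\in\cK$, with constant $c$, is a convex function $u\in \mathrm C^2(\Omega)$ such that $H(Du)-f-\Delta u=c$ in $\Omega$ and $|Du(x)|\to\infty$ as $x\to\partial\Omega$.
\end{defn}

Steep solutions solve \eqref{eq:cell} in the usual sense (Remark \ref{rem:state}). Our first statement provides the objects that appear in the others.

\begin{thm}\label{thm:wellposed}
Assume $(\mathcal A_1)$, $(\mathcal A_2)$ and let $\Omega\in\cK$.
\begin{itemize}
\item[$\mathrm{(i)}$] There is a steep solution $u$ on $\Omega$. Its constant is $c_\Omega$, and $u$ is unique up to an additive constant.
\item[$\mathrm{(ii)}$] There is a unique probability density $m\in W^{1,2}_{\mathrm{loc}}(\Omega)$ with $\dv\big(Dm+m\,DH(Du)\big)=0$ in $\Omega$.
\end{itemize}
\end{thm}

We call $m$ the \emph{Mather density} and write $dm=m\,dx$. For convex $H$ it is the projection to $\Omega$ of a stochastic Mather measure (Remark \ref{rem:mather}).

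\begin{thm}[Brunn--Minkowski inequality]\label{thm:BM}
Assume $(\mathcal A_1)$, $(\mathcal A_2)$. Let $\Omega_0,\Omega_1\in\cK$, $t\in(0,1)$ and $\Omega_t=(1-t)\Omega_0+t\Omega_1$. Then
\begin{equation}\label{eq:BM}
c_{\Omega_t}\ge(1-t)c_{\Omega_0}+t\,c_{\Omega_1}.
\end{equation}
If equality holds, then $\Omega_1$ is a translate of $\Omega_0$. If in addition $f$ is strictly convex, then $\Omega_1=\Omega_0$.
\end{thm}

The next theorem produces the substitute for $|Dw|^2$. It is the main analytic result of the paper.

\begin{thm}[Boundary trace]\label{thm:trace}
Assume $(\mathcal A_1)$, $(\mathcal A_2)$ and let $\Omega\in\cK$. There is $\theta_\Omega\in L^1(\partial\Omega,\cH)$, with $\theta_\Omega>0$ almost everywhere, such that
\begin{equation}\label{eq:trace}
\lim_{R\to\infty}\frac1R\int_{\{|Du|<R\}}\phi\,H(Du)^2\,dm=\int_{\partial\Omega}\phi\,\theta_\Omega\,d\cH\qquad\text{for all }\phi\in \mathrm C(\overline\Omega).
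\end{equation}
\end{thm}

We define a measure $\mu_\Omega$ on $\Sph$ by
\[
\int_{\Sph}g\,d\mu_\Omega=\int_{\partial\Omega}g(\n)\,\theta_\Omega\,d\cH,\qquad g\in \mathrm C(\Sph).
\]

\begin{thm}[Hadamard formula]\label{thm:hadamard}
Assume $(\mathcal A_1)$, $(\mathcal A_2)$ and let $\Omega\in\cK$.
\begin{itemize}
\item[$\mathrm{(i)}$] For every $\Omega'\in\cK$,
\begin{equation}\label{eq:first}
c_{\Omega'}-c_\Omega\le\int_{\Sph}(h_{\Omega'}-h_\Omega)\,d\mu_\Omega .
\end{equation}
\item[$\mathrm{(ii)}$] If $\Omega_j\to\Omega$ in $\cK$, then $c_{\Omega_j}\to c_\Omega$ and $\mu_{\Omega_j}\rightharpoonup\mu_\Omega$ weakly.
\item[$\mathrm{(iii)}$] Let $g\in \mathrm C(\Sph)$ and $\Omega_\lambda=\{x: x\cdot\nu<h_\Omega(\nu)+\lambda g(\nu)\text{ for all }\nu\in\Sph\}$. Then
\begin{equation}\label{eq:hadamard}
\frac{d}{d\lambda}\Big|_{\lambda=0}c_{\Omega_\lambda}=\int_{\partial\Omega}g(\n)\,\theta_\Omega\,d\cH .
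\end{equation}
\end{itemize}
\end{thm}

\begin{cor}\label{cor:dilation}
Assume $(\mathcal A_1)$, $(\mathcal A_2)$ and let $\Omega\in\cK$. The function $c(\lambda)=c_{(1+\lambda)\Omega}$ is strictly concave and of class $\mathrm C^1$ on $(-1,\infty)$, and
\[
c'(0)=\int_{\partial\Omega}(x\cdot\n)\,\theta_\Omega\,d\cH=\int_\Omega\big(Du\cdot DH(Du)-x\cdot Df\big)\,dm .
\]
\end{cor}

For convex $\Omega$ and $f$, this answers \cite[Question 1]{BKT} and verifies the differentiability hypothesis in the vanishing discount result \cite[Theorem 1.4]{BKT}. We do not treat nonconvex $\Omega$ or $f$.

Our last theorem says exactly which measures are first variations of the additive eigenvalue. Let $\mathcal S$ be the set of finite nonnegative Borel measures on $\Sph$ that are not concentrated on any closed hemisphere, with the weak topology. Let $\mathcal S_0$ consist of those $\mu\in\mathcal S$ with $\int\nu\,d\mu(\nu)=0$.

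\begin{thm}[Minkowski problem]\label{thm:minkowski}
Assume $(\mathcal A_1)$, $(\mathcal A_2)$.
\begin{itemize}
\item[$\mathrm{(i)}$] Let $f$ be constant. A measure $\mu$ equals $\mu_\Omega$ for some $\Omega\in\cK$ if and only if $\mu\in\mathcal S_0$, and $\Omega$ is then unique up to translation. The solution with centroid at the origin depends continuously on $\mu$.
\item[$\mathrm{(ii)}$] Let $f$ be strictly convex with $f(x)/|x|\to\infty$ as $|x|\to\infty$. Then $\Omega\mapsto\mu_\Omega$ is a homeomorphism from $\cK$ onto $\mathcal S$.
\end{itemize}
\end{thm}

The conditions in (i) do not depend on $H$. They are the ones that Minkowski's theorem imposes on surface area measures \cite{Sch}. Since $\theta_\Omega>0$, the measure $\mu_\Omega$ has the same null sets as the surface area measure of $\Omega$. In particular, finitely supported measures correspond exactly to polytopes.

\subsection{Contributions}
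To our knowledge, Theorems \ref{thm:trace}, \ref{thm:hadamard}, \ref{thm:minkowski} and the equality case of Theorem \ref{thm:BM} are new already for $H(\xi)=|\xi|^p$ and $f=0$, for every $p\ne2$. The inequality \eqref{eq:BM} itself comes from known concavity techniques, which are credited below.

The Minkowski problems for capacities, torsion and Dirichlet eigenvalues concern Euler--Lagrange equations, and their boundary density is a function of the gradient of the solution. Here the linearized operator $\cL=\Delta-DH(Du)\cdot D$ is in general not symmetric for any measure. The boundary density involves the adjoint solution $m$. The drift is of the critical size $1/\dist(x,\partial\Omega)$ and may be oblique to a nonsmooth boundary. Three observations overcome these difficulties.
\begin{itemize}
\item[(i)] For functions $V$ that grow like $|Du|$, the integral $\int\cL V\,dm$ need not vanish. It is a boundary flux, and it defines the trace. Applied to the difference of two Legendre transforms, it gives \eqref{eq:first} directly. No approximation by smooth domains and no convex duality for $H$ is needed.
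\item[(ii)] The function $1/H(Du)$ solves the adjoint equation up to an error controlled by the mean curvature of the level sets of $u$. We have two bounds on this curvature: an $L^1$ bound for Lebesgue measure, from convexity, and an $L^2$ bound for $m$, from (i). Together they bound a relative entropy of $m$ with respect to $1/H(Du)$. This gives Theorem \ref{thm:trace}, which plays the role that Dahlberg's theorem \cite{Dah} plays in the linear theory.
\item[(iii)] If equality holds in \eqref{eq:BM}, the minimum set of a three-point function is invariant under simultaneous translations. This gives rigidity without a constant rank theorem.
\end{itemize}

\subsection{Literature}
Stochastic and viscosity Mather measures were introduced in \cite{Gom} and \cite{IMT}. The dependence of $c_\Omega$ on dilations was studied in \cite{Tu} for first-order equations and in \cite{BKT} for second-order ones. The invariant density of the optimal process on smooth domains, for $1<p\le2$, is analyzed in \cite{PR}. Recent boundary asymptotics for $Du$ when $p>2$ are in \cite{Nik}.

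Minkowski problems for elliptic equations go back to Jerison's work on capacity \cite{J1} and on the first eigenvalue \cite{J2}. Torsional rigidity is treated in \cite{CF}, and nonlinear capacities in \cite{CNS,AGH}. Once Theorems \ref{thm:BM} and \ref{thm:hadamard} are available, our proof of Theorem \ref{thm:minkowski} follows the variational scheme of Minkowski and Aleksandrov, as in \cite{J2,Sch}.

Three-point maximum principles go back to Korevaar \cite{Kor}, and the convexity of state-constraint solutions to Alvarez, Lasry and Lions \cite{ALL}. Brunn--Minkowski inequalities have been derived from stochastic control in \cite{Bor} and from infimal convolution in \cite{Col,Sal,CrF,BCR}. The paper \cite{CrF} covers principal eigenvalues of fully nonlinear operators, without the equality cases. We also use Bony's argument for the propagation of extrema \cite{Bony}, the method of Lyapunov functions for invariant densities \cite{BKRS}, and a computation of relative entropy type, as in \cite{MMP}.

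\subsection{Organization of the paper}
Section \ref{sec:prelim} collects the basic properties of $u$ and $m$. Section \ref{sec:BM} proves Theorems \ref{thm:BM} and \ref{thm:wellposed}, and Section \ref{sec:trace} proves Theorem \ref{thm:trace}. Theorem \ref{thm:hadamard} and Corollary \ref{cor:dilation} are proved in Section \ref{sec:diff}, and Theorem \ref{thm:minkowski} in Section \ref{sec:mink}. Section \ref{sec:rem} discusses special cases and an open question. Steep solutions are constructed in Appendix \ref{ap:a}.

\section{Preliminaries}\label{sec:prelim}

We write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, $\sigma=1/(p-1)$, $d(x)=\dist(x,\partial\Omega)$ and $B_R=B(0,R)$. Matrices carry the Frobenius norm, and $X\asymp Y$ means $C^{-1}Y\le X\le CY$.

Adding the same constant to $H$ and $f$ does not change the equation. It does not change the limit in \eqref{eq:trace} either, because $H(Du)\in L^1(m)$ by Proposition \ref{prop:m}. We may therefore assume that
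\begin{equation}\label{eq:H}
H(\xi)\asymp\langle\xi\rangle^p,\qquad |DH(\xi)|\le C\langle\xi\rangle^{p-1},\qquad \xi\cdot DH(\xi)\ge\alpha H(\xi)-C\qquad\text{for all }\xi\in\R^n .
\end{equation}
After translating the domains and $f$ together, we may assume that the domain under study satisfies $B_\kappa\subset\Omega\subset B_{1/\kappa}$ for some $\kappa\in(0,1)$. Since $d$ is concave on $\overline\Omega$, for $t\in[0,1]$ we have
\begin{equation}\label{eq:dist}
d(tx)\ge t\,d(x)+(1-t)\kappa\quad\text{for }x\in\overline\Omega,\qquad d(tz)\asymp1-t\quad\text{for }z\in\partial\Omega .
\end{equation}
Unless stated otherwise, the constants in this section depend only on $n,H,f$ and $\kappa$.

Several functions below are not $\mathrm C^2$, but belong to $W^{2,s}_{\mathrm{loc}}$ for all $s<\infty$ and have a continuous Laplacian. This is the case for $Du$ when $u$ is a $\mathrm C^2$ solution, since then $\Delta u\in \mathrm C^1$. By the mean value inequality, the Laplacian of such a function is nonpositive at a local maximum.

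\subsection{State-constraint solutions}
The following result is proved in Appendix \ref{ap:a}.

\begin{prop}\label{prop:exist}
There is a steep solution $u$ on $\Omega$, with a constant $c$, such that $u(0)=0$, $|c|\le C$ and $\langle Du\rangle\asymp d^{-\sigma}$ in $\Omega$.
\end{prop}

\begin{lem}\label{lem:steep}
Let $u$ be any steep solution on $\Omega$. Then $u$ is bounded below and
\begin{equation}\label{eq:radial}
x\cdot Du(x)-u(x)\ge\frac\kappa2|Du(x)|-\max_{\overline B_{\kappa/2}}u\qquad\text{for }x\in\Omega .
\end{equation}
For every $L>0$ there is a compact subset of $\Omega$ in which $u-w$ attains its infimum over $\Omega$, for each $L$-Lipschitz function $w$.
\end{lem}

\begin{proof}
A convex function on a bounded domain is bounded below. To get \eqref{eq:radial}, take the supremum over $y\in\overline B_{\kappa/2}$ in $x\cdot Du(x)-u(x)\ge y\cdot Du(x)-u(y)$. It follows that $x\cdot Du(x)>L|x|$ outside $t_0\overline\Omega$, for some $t_0<1$ depending on $u$ and $L$. In that region $u-w$ is strictly increasing along rays from the origin.
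\end{proof}

\begin{rem}\label{rem:state}
Let $u$ be as in Proposition \ref{prop:exist}. If $p\le2$, then $\sigma\ge1$, and integrating \eqref{eq:radial} along rays gives $u\to+\infty$ at $\partial\Omega$. If $p>2$, then $u$ extends continuously to $\overline\Omega$. The last proof shows that no smooth function touches $u$ from below at a boundary point, so $u$ solves \eqref{eq:cell}.
\end{rem}

The next lemma moves a subsolution to a larger domain and makes it strict where its gradient is large.

\begin{lem}\label{lem:dilate}
Let $w\in \mathrm C(\Omega)$ satisfy $H(Dw)-f-\Delta w\le c$ in the viscosity sense. For $s\in(1,2)$ let $\tau=s^{-2/(\alpha-1)}$ and $w_s(x)=\tau s\,w(x/s)$. Then, with $C$ depending also on $c$,
\begin{equation}\label{eq:dilate}
H(Dw_s)-f-\Delta w_s\le c+(s-1)\big(C-H(Dw_s)\big)\qquad\text{in }s\Omega\supset\overline\Omega .
\end{equation}
\end{lem}

\begin{proof}
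By \eqref{eq:H}, the function $t\mapsto t^{-\alpha}(H(t\xi)-C/\alpha)$ is nondecreasing. Hence $H(\tau\xi)\le\tau^\alpha H(\xi)+C(s-1)$. We have $Dw_s(x)=\tau Dw(x/s)$, $\Delta w_s(x)=(\tau/s)\Delta w(x/s)$ and $s\tau^\alpha=\tau/s$. Therefore
\[
sH(Dw_s)-\Delta w_s\le\frac\tau s\big(f(x/s)+c\big)+C(s-1)\le f(x)+c+C(s-1).
\]
For nonsmooth $w$ the same computation is made on test functions.
\end{proof}

\begin{cor}\label{cor:constant}
The constant $c$ of any steep solution $u$ on $\Omega$ equals $c_\Omega$.
\end{cor}

\begin{proof}
Clearly $c_\Omega\le c$. Let $c'$ be admissible in \eqref{eq:def-c} and let $\delta>0$. By Lemma \ref{lem:dilate} and a sup-convolution, there is a Lipschitz subsolution $w$ with constant $c'+\delta$ in a neighborhood of $\overline\Omega$. By Lemma \ref{lem:steep}, $w-u$ has a maximum in $\Omega$. Using $u$ as a test function there gives $c\le c'+\delta$.
\end{proof}

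\subsection{The Mather density}\label{sec:m}
Let $u$ be given by Proposition \ref{prop:exist}. We use the notation
\[
r=\langle Du\rangle,\qquad G=H(Du),\qquad b=DH(Du),\qquad A=D^2u,\qquad e=\frac{Du}{|Du|},\qquad P=I-e\otimes e,
\]
with $e=0$ where $Du=0$. Since $A\ge0$ and $\Tr A=G-f-c$, we have
\begin{equation}\label{eq:sizes}
r\asymp d^{-\sigma},\qquad G\asymp r^p\asymp1+|A|,\qquad |b|\le Cr^{p-1}\le C/d .
\end{equation}
Let $\beta=\frac12\min\{1,p-1\}$, so that $\sigma\beta\le\frac12$. By \eqref{eq:dist}, $d(tx)^{-\sigma}\le Cd(x)^{-\sigma(1-\beta)}(1-t)^{-\sigma\beta}$. Integrating in $t$ gives
\begin{equation}\label{eq:u-small}
-C\le u\le Cr^{1-\beta}.
\end{equation}

Let $\cL=\Delta-b\cdot D$ and $\cL^*m=\dv(Dm+bm)$. Differentiating the equation gives $\cL(Du)=-Df$. Hence, for $\psi\in \mathrm C^2(\R^n)$,
\begin{equation}\label{eq:L}
\begin{aligned}
\cL\big(\psi(Du)\big)&=\Tr\big(A\,D^2\psi(Du)A\big)-D\psi(Du)\cdot Df,\\
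\cL(x\cdot Du-u)&=\Delta u-x\cdot Df,\\
\cL u&=\Delta u-b\cdot Du\le C-(\alpha-1)G .
\end{aligned}
\end{equation}
Our Lyapunov function is
\[
W=x\cdot Du-u+\frac{2}{\alpha-1}\,u+C_0,\qquad\text{so that}\qquad DW=Ax+\frac2{\alpha-1}Du .
\]
If $C_0$ is large, then \eqref{eq:radial} and \eqref{eq:sizes}--\eqref{eq:L} give
\begin{equation}\label{eq:W}
W\ge3,\qquad W\asymp r,\qquad \cL W\le C-G,\qquad |DW|+|\cL W|\le CG .
\end{equation}
We fix a smooth nonincreasing function $\zeta$ with $\zeta=1$ on $(-\infty,1]$ and $\zeta=0$ on $[2,\infty)$. The cutoff $\zeta_T=\zeta(W/T)$ has compact support in $\Omega$, and
\begin{equation}\label{eq:cutoff}
|\cL\zeta_T|\le C\big(T^{-2}G^2+T^{-1}G\big)\one_{\{W\le2T\}} .
\end{equation}

Weak solutions of $\cL^*m=0$ are understood to lie in $W^{1,2}_{\mathrm{loc}}(\Omega)$. They are locally H\"older continuous, and nonnegative ones satisfy Harnack's inequality \cite[Chapter 8]{GT}.

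\begin{lem}\label{lem:flux}
Let $m>0$ solve $\cL^*m=0$ in $\Omega$. Let $F$ be locally Lipschitz with $F\to+\infty$ at $\partial\Omega$. Suppose that $\cL F\le g$ weakly, where $g\in \mathrm C(\Omega)$ and $g^+\in L^1(m)$. Then $g\in L^1(m)$ and $\int g\,dm\ge0$.
\end{lem}

\begin{proof}
Testing the inequality with $m\,\zeta(F/T)$, we get
\[
\int g\,\zeta(F/T)\,dm\ge-\int\zeta(F/T)\,DF\cdot(Dm+bm)\,dx-\frac1T\int\zeta'(F/T)|DF|^2\,dm .
\]
The first term on the right vanishes, because $\zeta(F/T)DF$ is the gradient of a compactly supported Lipschitz function. The second term is nonnegative. Let $T\to\infty$ and use monotone convergence for $g^+$ and $g^-$.
\end{proof}

\begin{prop}\label{prop:m}
There is a unique probability density $m$ on $\Omega$ with $\cL^*m=0$. It is positive, $\int G\,dm\le C$, and for $R\ge1$
\begin{equation}\label{eq:m}
\int_{\{r\le R\}}G^2\,dm\le CR,\qquad\int_{\{r>R\}}G\,dm\le CR^{1-p},\qquad\int_\Omega\frac{|AP|^2}{r}\,dm\le C .
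\end{equation}
Moreover $\cL r\in L^1(m)$, and $\int\cL\phi\,dm=0$ for all $\phi\in \mathrm C^2(\R^n)$.
\end{prop}

\begin{proof}
We will use Kato's inequality: if $\cL^*v=0$, then $\cL^*v^+\ge0$. It follows by testing with $\varphi\min\{v^+/\delta,1\}$, where $\varphi\ge0$, and letting $\delta\to0$.

\medskip\noindent\textbf{Step 1.} Existence. On $(1-1/j)\Omega$ the drift is bounded and $\cL$ satisfies the maximum principle. By the Fredholm alternative there is a solution of $\cL^*m_j=0$ with boundary value $1$. Testing $\cL^*m_j^-\ge0$ with the solution of $\cL\varphi=-1$ that vanishes on the boundary shows that $m_j\ge0$. By Harnack's inequality and interior estimates, a subsequence of $m_j/m_j(0)$ converges to a positive solution $m$ in $\Omega$.

Apply Lemma \ref{lem:flux} with $F=W$ and $g=C-G$, whose positive part has compact support. We find that $G\in L^1(m)$. Thus $m$ can be normalized to have mass one, and then $\int G\,dm\le C$.

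\medskip\noindent\textbf{Step 2.} The estimates hold for every probability solution. Let $\psi_R(\xi)=(R^2+|\xi|^2)^{1/2}$, and choose $C_1$ with $C_1W\ge2r$. Lemma \ref{lem:flux} with $F=C_1W-\psi_R(Du)$, together with \eqref{eq:L}, gives
\[
\int\Tr\big(A\,D^2\psi_R(Du)A\big)\,dm\le C .
\]
For $R=1$ this shows that $\cL r\in L^1(m)$. It also gives the third bound in \eqref{eq:m}, since $D^2\psi_1(Du)\ge P/r$. On $\{r\le R\}$ we have $D^2\psi_R(Du)\ge I/(3R)$, which gives the first bound. The second follows from the first by summing over the sets $\{2^kR<r\le2^{k+1}R\}$. The last claim follows from Lemma \ref{lem:flux} applied to $W+k\phi$ for all $k\in\R$.

\medskip\noindent\textbf{Step 3.} Uniqueness. Let $m_1,m_2$ be probability solutions and $v=(m_1-m_2)^+$. Then $\cL^*v$ is a nonnegative measure. Its integral against $\zeta_T$ is $\int v\,\cL\zeta_T\,dx$, which is $O(1/T)$ by \eqref{eq:cutoff} and \eqref{eq:m}. Hence $\cL^*v=0$. Since $m_1$ and $m_2$ have the same mass, $v$ vanishes somewhere. Harnack's inequality gives $v\equiv0$, and so $m_1=m_2$.
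\end{proof}

\section{The concavity of the additive eigenvalue}\label{sec:BM}

\begin{proof}[Proof of Theorem \ref{thm:BM}]
We may assume that $0\in\Omega_t$. Let $u_0,u_1,u_t$ be arbitrary steep solutions on $\Omega_0,\Omega_1,\Omega_t$. By Corollary \ref{cor:constant}, their constants $c_0,c_1,c_t$ are the additive eigenvalues. For $(x,y)\in\Omega_0\times\Omega_1$ we write $z=(1-t)x+ty$, and we set $\mathcal D=\sum_{i=1}^n(\partial_{x_i}+\partial_{y_i})^2$.

\medskip\noindent\textbf{Step 1.} We prove \eqref{eq:BM}. Let $w_s$ be obtained from $u_t$ by Lemma \ref{lem:dilate}. It is Lipschitz on $\Omega_t$. By Lemma \ref{lem:steep}, applied in each variable, the function
\[
\Phi_s(x,y)=(1-t)u_0(x)+t\,u_1(y)-w_s(z)
\]
has a minimum point $(x_s,y_s)\in\Omega_0\times\Omega_1$. At this point $Du_0(x_s)=Du_1(y_s)=Dw_s(z_s)=:\xi_s$ and $\mathcal D\Phi_s\ge0$. We substitute the equations of $u_0,u_1$ and \eqref{eq:dilate} into $\mathcal D\Phi_s\ge0$. By the convexity of $f$, this yields
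\begin{equation}\label{eq:gain}
c_t-(1-t)c_0-tc_1\ge(s-1)\big(H(\xi_s)-C\big).
\end{equation}
Since $H\ge0$, letting $s\to1$ proves \eqref{eq:BM}.

\medskip\noindent\textbf{Step 2.} Assume from now on that equality holds. By \eqref{eq:gain}, $\xi_s$ stays bounded, so $(x_s,y_s)$ stays in a compact subset of $\Omega_0\times\Omega_1$. Therefore
\[
\Phi(x,y)=(1-t)u_0(x)+t\,u_1(y)-u_t(z)
\]
attains its infimum, which we normalize to be $0$. Let $Z=\{\Phi=0\}$. The three equations and the convexity of $f$ give
\begin{equation}\label{eq:degenerate}
\mathcal D\Phi\le(1-t)H(Du_0(x))+tH(Du_1(y))-H(Du_t(z))\le C|D\Phi|
\end{equation}
on each compact set, with $C$ depending on that set. Here we used $D_x\Phi=(1-t)(Du_0(x)-Du_t(z))$ and $D_y\Phi=t(Du_1(y)-Du_t(z))$.

\medskip\noindent\textbf{Step 3.} Following \cite{Bony}, we show that $Z$ is locally invariant under translation by vectors $E=(v,v)$, $v\in\R^n$.

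Let $Y\notin Z$, and let $Q\in Z$ be a point of $Z$ nearest to $Y$. We claim that $Y-Q$ is orthogonal to every such $E$. Suppose not. Put $Y'=(Y+Q)/2$ and
\[
\psi(X)=e^{-N|X-Y'|^2}-e^{-N|Q-Y'|^2}.
\]
For large $N$ we have $\mathcal D\psi>C|D\psi|$ in a small closed ball $B$ centered at $Q$, with $C$ as in \eqref{eq:degenerate}. The ball $\{\psi\ge0\}$ meets $Z$ only at $Q$. Hence, for small $\delta>0$, the function $\Phi-\delta\psi$ is positive on $\partial B$. It vanishes at $Q$, so it has an interior minimum in $B$. There $\mathcal D\Phi\ge\delta\mathcal D\psi>C|D\Phi|$, which contradicts \eqref{eq:degenerate}.

Now fix $X\in Z$ and let $\ell(\tau)=\dist(X+\tau E,Z)^2$, with $|\tau E|$ so small that nearest points exist. The claim gives $\ell(\tau+h)\le\ell(\tau)+h^2|E|^2$ for $h$ of either sign. Thus $\ell$ is constant, and so $\ell\equiv0$.

\medskip\noindent\textbf{Step 4.} Choose $(\bar x,\bar y)\in Z$, and let $a=\bar y-\bar x$ and $O=\Omega_0\cap(\Omega_1-a)$. The set of $x\in O$ with $(x,x+a)\in Z$ is nonempty and relatively closed, and it is open by Step 3. Since $O$ is connected,
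\begin{equation}\label{eq:same}
Du_0(x)=Du_1(x+a)=Du_t(x+ta)\qquad\text{for all }x\in O .
\end{equation}
By steepness, $\partial O$ meets neither $\Omega_0$ nor $\Omega_1-a$. Hence $O=\Omega_0=\Omega_1-a$.

Finally, \eqref{eq:same} and the equations give $f(x)+c_0=f(x+a)+c_1=f(x+ta)+c_t$ in $\Omega_0$. So $f(x+ta)=(1-t)f(x)+tf(x+a)$, which forces $a=0$ if $f$ is strictly convex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wellposed}]
In view of Proposition \ref{prop:exist}, Corollary \ref{cor:constant} and Proposition \ref{prop:m}, only the uniqueness of $u$ remains. Apply the proof above with $\Omega_0=\Omega_1=\Omega$ and two steep solutions $u_0,u_1$. Equality holds in \eqref{eq:BM}, and $\Omega=\Omega-a$ forces $a=0$. Then $Du_0=Du_1$ by \eqref{eq:same}.
\end{proof}

\section{The boundary trace of the Mather density}\label{sec:trace}

We keep the notation of Section \ref{sec:m} and consider the measures
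\[
d\omega_R=\frac1R\one_{\{|Du|<R\}}G^2\,dm
\]
on $\overline\Omega$. We use two simple facts. First, where $Du\ne0$ we have $Ae-(\Tr A)e=PAe-\Tr(PAP)e$, and so
\begin{equation}\label{eq:rank-one}
|Ae-Ge|\le C(1+|AP|).
\end{equation}
Second, by dominated convergence,
\begin{equation}\label{eq:negligible}
\int\frac{E^2}r\,dm<\infty\qquad\Longrightarrow\qquad\lim_{R\to\infty}\frac1R\int_{\{r<R\}}E^2\,dm=0 .
\end{equation}
By \eqref{eq:m}, this applies to $E=1+|AP|+G/r^2$.

\subsection{The trace as a measure}

\begin{prop}\label{prop:omega}
As $R\to\infty$, the measures $\omega_R$ converge weakly to a measure $\omega$ carried by $\partial\Omega$. Its mass is bounded in terms of $n,H,f,\kappa$, and
\begin{equation}\label{eq:omega}
\int_{\partial\Omega}\phi\,d\omega=\int_\Omega\cL(\phi\,r)\,dm\qquad\text{for all }\phi\in \mathrm C^2(\R^n).
\end{equation}
\end{prop}

\begin{proof}
Let $\eta(t)=\int_0^t(1-s/R)^+ds$. The function $\phi\,(\eta(r)-R/2)$ belongs to $W^{2,2}$ and has compact support in $\Omega$, and $\int\cL\phi\,dm=0$. Hence $\int\cL(\phi\,\eta(r))\,dm=0$, that is,
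\[
\frac1R\int_{\{r<R\}}\phi|Dr|^2\,dm=\int\Big(\eta'(r)\big(\phi\,\cL r+2D\phi\cdot Dr\big)+\eta(r)\cL\phi\Big)\,dm .
\]
The integrand on the right is bounded by a multiple of $|\cL r|+G\in L^1(m)$, and it tends to $\cL(\phi\,r)$ as $R\to\infty$.

Since $Dr=A\,Du/r$, \eqref{eq:rank-one} gives $\big||Dr|-G\big|\le C(1+|AP|+G/r^2)$. By \eqref{eq:negligible}, \eqref{eq:m} and the Cauchy--Schwarz inequality, we may replace $|Dr|^2$ by $G^2$ on the left without changing the limit. As $\{|Du|<R\}=\{r<\langle R\rangle\}$, we obtain $\int\phi\,d\omega_R\to\int\cL(\phi\,r)\,dm$. Finally, the masses of $\omega_R$ are bounded by \eqref{eq:m}, and $\omega_R\to0$ on compact subsets of $\Omega$.
\end{proof}

\subsection{An entropy estimate}
For the rest of this section, constants may depend on $\Omega$. Let $U=\{W>R_0\}$, where $R_0$ is so large that $U$ does not meet $\frac12\overline\Omega$ and
\begin{equation}\label{eq:U}
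|Du|>\Lambda,\qquad\cL W\le0,\qquad G\le C(|DW|+|AP|)\qquad\text{in }U .
\end{equation}
To see that the last inequality can be achieved, note that $x\cdot e\ge\kappa/4$ near $\partial\Omega$ by \eqref{eq:radial}. Since $Ax=(x\cdot e)Ae+APx$, \eqref{eq:rank-one} gives $|DW|\ge\frac\kappa4G-C(r+|AP|)$, and $r=o(G)$ at $\partial\Omega$.

In $U$ we set
\[
K=\frac{\Tr(PAP)}{|Du|}\ge0 .
\]
This is the sum of the principal curvatures of the level sets of $u$.

\begin{lem}\label{lem:curvature}
With $\gamma=\beta^2$ we have
\[
\int_U(1+K)W^\gamma\,dx<\infty\qquad\text{and}\qquad\int_UK^2W\,dm<\infty .
\]
\end{lem}

\begin{proof}
The second bound follows from \eqref{eq:m}, because $K^2W\le C|AP|^2/r$. Also $W^\gamma\le Cd^{-1/2}$ is integrable on $\Omega$.

Each set $\Sigma_t=U\cap\{u=t\}$ is a $\mathrm C^2$ hypersurface in the boundary of the convex set $\{u\le t\}$, with outer normal $e$. The map $(x,s)\mapsto x+se(x)$ is injective from $\Sigma_t\times(0,1)$ into $B_{1+1/\kappa}$, and its Jacobian is at least $sK$. Hence $\int_{\Sigma_t}K\,d\cH\le C$ for all $t$. The coarea formula gives
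\[
\int_UK\,|Du|\,\langle u\rangle^{-1-\beta}\,dx\le C\int_\R\langle t\rangle^{-1-\beta}\,dt<\infty .
\]
By \eqref{eq:u-small}, $|Du|\langle u\rangle^{-1-\beta}\ge C^{-1}W^{1-(1-\beta)(1+\beta)}=C^{-1}W^\gamma$ in $U$.
\end{proof}

\begin{lem}\label{lem:approx}
The function $m_0=1/G$ satisfies $|\cL^*m_0|\le C(1+K)/W$ in $U$.
\end{lem}

\begin{proof}
Let $\varphi=1/H$, with its derivatives evaluated at $Du$. By $(\mathcal A_1)$, $|D\varphi|\le Cr^{-p-1}$ and $|D^2\varphi|\le Cr^{-p-2}$ in $U$. We have $Dm_0=A\,D\varphi$ and $bm_0=-G\,D\varphi$, so
\[
Dm_0+bm_0=(A-GI)D\varphi .
\]
By the equation, $\dv(A-GI)=D(\Delta u-G)=-Df$. Using $G=\Tr A+f+c$, we obtain
\[
\cL^*m_0=-Df\cdot D\varphi-(f+c)\Tr(D^2\varphi\,A)-\Tr\Big(D^2\varphi\,\big((\Tr A)A-A^2\big)\Big).
\]
The first two terms are $O(r^{-2})$. Since $A\ge0$, the matrix $(\Tr A)A-A^2$ is nonnegative. Its trace is at most
\[
(\Tr A)^2-(e\cdot Ae)^2\le2\Tr A\,\Tr(PAP)\le Cr^{p+1}K .
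\]
So the last term is $O(K/r)$.
\end{proof}

We now compare $m$ with $m_0$. Let $\Theta=m/m_0=mG$ and
\[
\Phi(t)=\log\Big(1+\frac1t\Big)+(t+3)\log\log(t+3),\qquad t>0 .
\]
The function $\Phi$ is positive and convex. It blows up at $0$ and is superlinear at infinity. With $R_1=R_0+2$ and $R\ge R_1$, we define the measures
\[
dS_R=\frac1R\one_{\{R_1<W<R_1+R\}}\frac{|DW|^2}G\,dx .
\]
For $E\subset\partial\Omega$ let $\widehat E=\{tz:z\in E,\ 0\le t\le1\}$.

\begin{prop}\label{prop:entropy}
There is $C$ such that, for all $R\ge R_1$ and all Borel sets $E\subset\partial\Omega$,
\begin{align}
C^{-1}\cH(E)\le S_R(\widehat E)&\le C\cH(E),\label{eq:S}\\
\int\Phi(\Theta)\,dS_R&\le C.\label{eq:entropy}
\end{align}
\end{prop}

\begin{proof}
\textbf{Step 1.} We prove \eqref{eq:S}. In the coordinates $x=tz$, with $z\in\partial\Omega$ and $t\in(0,1)$, we have $dx=t^{n-1}(z\cdot\n)\,dt\,d\cH(z)$ and $\kappa\le z\cdot\n\le1/\kappa$. By \eqref{eq:dist} and \eqref{eq:sizes}, $W(tz)\asymp(1-t)^{-\sigma}$ and $G(tz)\asymp(1-t)^{-\sigma-1}$. Hence
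\begin{equation}\label{eq:ray}
\int_{\{t\,:\,W(tz)\le T\}}G(tz)\,dt\le CT\qquad\text{for }z\in\partial\Omega,\ T\ge1 .
\end{equation}
Since $|DW|\le CG$, this gives the upper bound.

For each $z$ there is an open interval $J\subset(\frac12,1)$ on which $R_1<W(tz)<R_1+R$, with these two values attained at its endpoints. By the Cauchy--Schwarz inequality and \eqref{eq:ray},
\[
R^2\le C\Big(\int_J|DW(tz)|\,dt\Big)^2\le CR\int_J\frac{|DW|^2}G(tz)\,dt .
\]
This gives the lower bound.

\medskip\noindent\textbf{Step 2.} We derive a differential inequality for $M=m_0\Phi(\Theta)$. Write $\Gamma=\Phi(\Theta)-\Theta\Phi'(\Theta)$. The function $\Theta$ is positive, continuous and in $W^{1,2}_{\mathrm{loc}}$, and
\[
DM+bM=\Phi'(\Theta)(Dm+bm)+\Gamma\,(Dm_0+bm_0).
\]
We take the divergence and use $(Dm+bm)-\Theta(Dm_0+bm_0)=m_0D\Theta$. By Lemma \ref{lem:approx}, in the weak sense in $U$,
\begin{equation}\label{eq:M}
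\cL^*M=m_0\Phi''(\Theta)|D\Theta|^2+\Gamma\,\cL^*m_0\ge-C\,\frac{(1+K)|\Gamma|}W .
\end{equation}

\medskip\noindent\textbf{Step 3.} We show that
\begin{equation}\label{eq:error}
\int_U(1+K)|\Gamma|\,dx<\infty .
\end{equation}
Since $|b|\le C/d$, Harnack's inequality holds for $m$ in the balls $B(x,d(x)/2)$ with a uniform constant. By \eqref{eq:dist}, the segment from $0$ to $x$ is covered by a chain of at most $C(1+|\log d(x)|)$ such balls. Therefore
\begin{equation}\label{eq:harnack}
|\log\Theta|\le C\log W .
\end{equation}
A direct computation gives
\[
\Phi(t)-t\Phi'(t)=\log\Big(1+\frac1t\Big)+\frac1{1+t}+3\log\log(t+3)-\frac t{\log(t+3)} .
\]
We use \eqref{eq:harnack} and distinguish the cases $\Theta\le W^\gamma$ and $\Theta>W^\gamma$ to get
\[
|\Gamma|\le C\log W+\frac\Theta{\log(\Theta+3)}\le CW^\gamma+\frac{C\,\Theta}{\log W}.
\]
The contribution of $W^\gamma$ to \eqref{eq:error} is finite by Lemma \ref{lem:curvature}. For the other term, $\Theta\,dx=G\,dm$ and Young's inequality give
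\[
\int_U\frac{(1+K)\Theta}{\log W}\,dx\le\int G\,dm+\int_UK^2W\,dm+\int\frac{G^2}{W\log^2W}\,dm .
\]
The first two integrals are finite by Proposition \ref{prop:m} and Lemma \ref{lem:curvature}. By \eqref{eq:m}, the set $\{2^k\le W<2^{k+1}\}$ contributes at most $Ck^{-2}$ to the third. This proves \eqref{eq:error}.

\medskip\noindent\textbf{Step 4.} We prove \eqref{eq:entropy}. Let $\eta\in \mathrm C^{1,1}(\R)$ vanish on $(-\infty,R_1-1]$ and satisfy
\[
\eta''=\one_{(R_1-1,R_1)}-\frac1R\one_{(R_1,R_1+R)} .
\]
Then $0\le\eta'\le1$ and $0\le\eta(W)\le W$, and $\eta$ equals a constant $\eta_\infty$ on $[R_1+R,\infty)$. For $T>R_1+R$ we test \eqref{eq:M} with
\[
\eta(W)\zeta_T=\eta(W)+\eta_\infty(\zeta_T-1),
\]
which is nonnegative, belongs to $W^{2,2}$ and has compact support in $U$. By \eqref{eq:error},
\begin{equation}\label{eq:tested}
\int M\big(\eta''(W)|DW|^2+\eta'(W)\cL W\big)\,dx+\eta_\infty\int M\,\cL\zeta_T\,dx\ge-C,
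\end{equation}
with $C$ independent of $R$ and $T$.

By \eqref{eq:harnack}, $M\le C(m+1/G)\log W$. Hence \eqref{eq:cutoff}, \eqref{eq:m} and \eqref{eq:ray} give $\int M|\cL\zeta_T|\,dx\le CT^{-1}\log T$. We let $T\to\infty$ in \eqref{eq:tested} and use $\cL W\le0$ in $U$. The result is
\[
\int\Phi(\Theta)\,dS_R\le C+\int_{\{R_1-1<W<R_1\}}M|DW|^2\,dx .
\]
The right side is finite and independent of $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
By Proposition \ref{prop:omega}, we must show that $\omega$ and $\cH|_{\partial\Omega}$ have the same null sets. Note that $\Theta\,dS_R=R^{-1}\one_{\{R_1<W<R_1+R\}}|DW|^2\,dm$. By \eqref{eq:W}, \eqref{eq:U} and \eqref{eq:negligible}, there is $C_1\ge1$ such that
\begin{equation}\label{eq:compare}
\Theta\,S_R\le C\omega_{C_1R}\qquad\text{and}\qquad\omega_R\le C\,\Theta\,S_{C_1R}+\pi_R,
\end{equation}
where the $\pi_R$ are nonnegative measures whose masses tend to $0$.

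Let $E\subset\partial\Omega$ be relatively open. Then $\widehat E\setminus\{0\}$ is relatively open in $\overline\Omega$. We split according to whether $\Theta\le T$ or $\Theta>T$, and use \eqref{eq:compare} and Proposition \ref{prop:entropy}. This gives
\[
\omega(E)\le\liminf_{R\to\infty}\omega_R(\widehat E)\le CT\,\cH(E)+\frac C{\log\log(T+3)}\qquad\text{for every }T\ge1 .
\]
Hence $\omega\ll\cH$.

Conversely, let $E\subset\partial\Omega$ be compact with $\cH(E)>0$. Then $\widehat E$ is compact. For $\tau>0$, \eqref{eq:entropy} gives $S_R(\{\Theta<\tau\})\le C/\log(1+1/\tau)$. Therefore
\[
C\omega(E)\ge\limsup_{R\to\infty}\int_{\widehat E}\Theta\,dS_R\ge\tau\Big(C^{-1}\cH(E)-\frac C{\log(1+1/\tau)}\Big),
\]
which is positive for small $\tau$. Hence $\omega=\theta_\Omega\,\cH|_{\partial\Omega}$ with $\theta_\Omega>0$ almost everywhere.
\end{proof}

\section{The differentiability of the additive eigenvalue}\label{sec:diff}

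Since $\omega$ does not charge the singular points of $\partial\Omega$, we can extend \eqref{eq:omega} to functions whose growth depends on the direction of $Du$.

\begin{lem}\label{lem:direction}
Let $V$ be locally Lipschitz with $\cL V\ge g$ weakly, where $g\in \mathrm C(\Omega)\cap L^1(m)$. Suppose that $V\le(\Psi(x,e)+o(1))\,r$ as $x\to\partial\Omega$, where $\Psi\in \mathrm C(\overline\Omega\times\Sph)$. Then
\[
\int_\Omega g\,dm\le\int_{\partial\Omega}\Psi(z,\n(z))\,d\omega(z).
\]
\end{lem}

\begin{proof}
Let $N(z)$ be the set of outer unit normals at $z\in\partial\Omega$. Suppose that $x_j\to z$ and $e(x_j)\to\nu$. For $y\in\Omega$ we have $Du(x_j)\cdot(y-x_j)\le u(y)+C$. Dividing by $|Du(x_j)|$ shows that $\nu\in N(z)$.

The function $\Psi^*(z)=\max_{\nu\in N(z)}\Psi(z,\nu)$ is upper semicontinuous. Let $\phi\in \mathrm C^2(\R^n)$ satisfy $\phi>\Psi^*$ on $\partial\Omega$. By the previous paragraph, $\phi\,r-V\to+\infty$ at $\partial\Omega$. Lemma \ref{lem:flux} and \eqref{eq:omega} give $\int g\,dm\le\int\phi\,d\omega$. Taking the infimum over $\phi$, we get $\int g\,dm\le\int\Psi^*d\omega$. By Theorem \ref{thm:trace}, $\Psi^*(z)=\Psi(z,\n(z))$ for $\omega$-almost every $z$.
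\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hadamard}]
\textbf{Step 1.} We prove (i). Let $\tilde u$ be a steep solution on $\Omega'$, and let $\tilde u^*(\xi)=\sup_{y\in\Omega'}(\xi\cdot y-\tilde u(y))$. This function is Lipschitz, and $\tilde u^*\le h_{\Omega'}-\inf\tilde u$. Define
\[
V(x)=\tilde u^*(Du(x))-x\cdot Du(x)+u(x),\qquad x\in\Omega .
\]
Then $V$ is locally Lipschitz, and $V\le\big(h_{\Omega'}(e)-x\cdot e+o(1)\big)r$ by \eqref{eq:u-small}. We claim that
\begin{equation}\label{eq:LV}
\cL V\ge c_{\Omega'}-c_\Omega\qquad\text{weakly in }\Omega .
\end{equation}

Fix $x_0\in\Omega$. By Lemma \ref{lem:steep}, the supremum defining $\tilde u^*(Du(x_0))$ is attained at some $y_0\in\Omega'$, and $D\tilde u(y_0)=Du(x_0)$. With $a=y_0-x_0$, the function
\[
V_a(x)=a\cdot Du(x)+u(x)-\tilde u(x+a)
\]
satisfies $V_a\le V$ near $x_0$, with equality at $x_0$. Since the gradients of $u$ at $x_0$ and of $\tilde u$ at $y_0$ agree, the terms containing $b$ and $H$ cancel, and
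\begin{align*}
\cL V_a(x_0)&=-a\cdot Df(x_0)+\Delta u(x_0)-\Delta\tilde u(y_0)\\
&=c_{\Omega'}-c_\Omega+f(y_0)-f(x_0)-a\cdot Df(x_0)\ \ge\ c_{\Omega'}-c_\Omega .
\end{align*}
A test function that touches $V$ from above at $x_0$ also touches $V_a$ from above. So \eqref{eq:LV} holds in the viscosity sense.

On relatively compact subdomains, the sup-convolutions of $V$ are semiconvex and uniformly Lipschitz. Since $b$ is continuous, they satisfy \eqref{eq:LV} almost everywhere with a uniformly vanishing error. By semiconvexity they satisfy it weakly with the same error. Passing to the limit proves the claim.

Now \eqref{eq:first} follows from Lemma \ref{lem:direction}, because $z\cdot\n(z)=h_\Omega(\n(z))$.

\medskip\noindent\textbf{Step 2.} We prove (ii). We may assume that $B_\kappa\subset\Omega_j\subset B_{1/\kappa}$ for all $j$, so that the estimates of Section \ref{sec:prelim} are uniform. Objects attached to $\Omega_j$ carry the index $j$.

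By Proposition \ref{prop:exist} and interior estimates, $(u_j,c_j)$ is precompact in $\mathrm C^2_{\mathrm{loc}}(\Omega)\times\R$, and every limit is a steep solution. By Theorem \ref{thm:wellposed}, $u_j\to u$ and $c_j\to c_\Omega$. By Harnack's inequality, the densities $m_j$ are locally bounded, and hence bounded in $W^{1,2}_{\mathrm{loc}}$ and locally equicontinuous. They are tight by \eqref{eq:m}. By uniqueness, $m_j\to m$ locally uniformly.

Let $\Pi_j$ be the image of $\omega_j$ under $z\mapsto(z,\n_j(z))$. These measures have bounded mass. Let $\Pi$ be the weak limit of a subsequence. It is carried by
\[
\{(z,\nu)\in\overline\Omega\times\Sph:z\cdot\nu=h_\Omega(\nu)\}=\{(z,\nu):z\in\partial\Omega,\ \nu\in N(z)\}.
\]
Let $\phi\in \mathrm C^2(\R^n)$. By \eqref{eq:L}, the function $\cL_j(\phi\,x\cdot Du_j)$ involves only derivatives of $u_j$ of order at most two. It converges locally uniformly and is bounded by a fixed multiple of $G_j$. Lemma \ref{lem:direction} applied to $\pm\phi\,x\cdot Du_j$, and the second bound in \eqref{eq:m}, give
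\[
\int\phi(z)\,z\cdot\nu\,d\Pi_j=\int\cL_j(\phi\,x\cdot Du_j)\,dm_j\longrightarrow\int\cL(\phi\,x\cdot Du)\,dm=\int\phi(z)\,z\cdot\n(z)\,d\omega .
\]
Thus $\int\phi(z)\,z\cdot\nu\,d\Pi=\int\phi(z)\,z\cdot\n(z)\,d\omega$ for all such $\phi$.

Since $z\cdot\nu\ge\kappa$ on the support of $\Pi$, the first marginal of $\Pi$ is absolutely continuous with respect to $\omega$. By Theorem \ref{thm:trace}, it follows that $\nu=\n(z)$ for $\Pi$-almost every $(z,\nu)$. The last identity then shows that the first marginal is $\omega$. So the second marginal is $\mu_\Omega$, and $\mu_{\Omega_j}\rightharpoonup\mu_\Omega$.

\medskip\noindent\textbf{Step 3.} We prove (iii). For small $|\lambda|$ we have $(1-C|\lambda|)\Omega\subset\Omega_\lambda\subset(1+C|\lambda|)\Omega$, so $\Omega_\lambda\to\Omega$ in $\cK$. Clearly $h_{\Omega_\lambda}\le h_\Omega+\lambda g$.

At each $z\in\partial\Omega_\lambda$ there is $\nu\in\Sph$ with $z\cdot\nu=h_\Omega(\nu)+\lambda g(\nu)$, and this $\nu$ is an outer normal at $z$. The outer normal is unique almost everywhere. Hence $h_{\Omega_\lambda}=h_\Omega+\lambda g$ holds $\mu_{\Omega_\lambda}$-almost everywhere. Applying \eqref{eq:first} at $\Omega_\lambda$ and at $\Omega$, we obtain
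\[
\lambda\int g\,d\mu_{\Omega_\lambda}\le c_{\Omega_\lambda}-c_\Omega\le\lambda\int g\,d\mu_\Omega .
\]
Together with (ii), this proves \eqref{eq:hadamard}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dilation}]
Distinct dilates of $\Omega$ are not translates of each other, so Theorem \ref{thm:BM} gives strict concavity. Theorem \ref{thm:hadamard} with $g=h_\Omega$ gives $c'(\lambda)=\int h_\Omega\,d\mu_{(1+\lambda)\Omega}$, which is continuous in $\lambda$. For the last formula, let $V=x\cdot Du-2u$. For any position of the origin, $\cL V=b\cdot Du-x\cdot Df$ and $V=(x\cdot e+o(1))r$. It remains to apply Lemma \ref{lem:direction} to $\pm V$.
\end{proof}

\begin{rem}\label{rem:mather}
Lemma \ref{lem:direction} applied to $\pm u$ gives $\int\cL u\,dm=0$. Suppose that $H$ is convex, with Legendre transform $H^*$. The image of $m$ under $x\mapsto(x,b(x))$ annihilates $\Delta\phi(x)-v\cdot D\phi(x)$ for all $\phi\in \mathrm C^2(\R^n)$. Its action is
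\[
\int\big(H^*(b)+f\big)\,dm=\int(b\cdot Du-G+f)\,dm=\int(\Delta u-G+f)\,dm=-c_\Omega .
\]
This explains the name of $m$. The last integral in Corollary \ref{cor:dilation} is the expression in \cite[Theorem 1.2]{BKT}, evaluated at this measure.
\end{rem}

\section{The Minkowski problem}\label{sec:mink}

\begin{proof}[Proof of Theorem \ref{thm:minkowski}]
\textbf{Step 1.} The conditions are necessary. For each unit vector $a$, the set $\{z\in\partial\Omega:a\cdot\n(z)>0\}$ has positive area. Since $\theta_\Omega>0$, we get $\mu_\Omega\in\mathcal S$. If $f$ is constant, then \eqref{eq:first} with $\Omega'=\Omega\pm a$ gives $\int a\cdot\nu\,d\mu_\Omega=0$. So $\mu_\Omega\in\mathcal S_0$ in that case.

\medskip\noindent\textbf{Step 2.} Existence. Let $\mu\in\mathcal S_0$ in case (i), and $\mu\in\mathcal S$ in case (ii). We minimize
\[
\mathcal J_\mu(\Omega)=\int_{\Sph}h_\Omega\,d\mu-c_\Omega,\qquad\Omega\in\cK .
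\]
Put $\bar\mu=\int\nu\,d\mu$ and $\delta_\mu=\min_{|a|=1}\int(a\cdot\nu)^+d\mu>0$.

Given $\Omega\in\cK$, let $x_\Omega$ minimize $f$ over $\overline\Omega$. Let $\ell_\Omega$ be the minimal width of $\Omega$, so that $\Omega\subset\{|a\cdot x-t|<\ell_\Omega/2\}$ for some unit vector $a$ and some $t\in\R$. The function $(a\cdot x-t)^2/\ell_\Omega$ has gradient of length at most $1$ in $\Omega$, and its Laplacian is $2/\ell_\Omega$. By \eqref{eq:def-c},
\[
c_\Omega\le\max_{\overline B_1}H-f(x_\Omega)-\frac2{\ell_\Omega}.
\]
Also $h_\Omega(\nu)\ge x_\Omega\cdot\nu+((x-x_\Omega)\cdot\nu)^+$ for every $x\in\overline\Omega$. Therefore
\begin{equation}\label{eq:coercive}
\mathcal J_\mu(\Omega)\ge f(x_\Omega)+x_\Omega\cdot\bar\mu+\frac{\delta_\mu}2\operatorname{diam}\Omega+\frac2{\ell_\Omega}-\max_{\overline B_1}H .
\end{equation}

In case (i), $\mathcal J_\mu$ is invariant under translations, and we only consider domains with centroid at the origin. In both cases, \eqref{eq:coercive} shows that the domains in a sublevel set of $\mathcal J_\mu$ lie in a fixed ball and have widths bounded below. By Blaschke's selection theorem, they form a precompact subset of $\cK$. By Theorem \ref{thm:hadamard}(ii), $\mathcal J_\mu$ has a minimizer $\Omega$.

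For $g\in \mathrm C(\Sph)$ and $\Omega_\lambda$ as in Theorem \ref{thm:hadamard}(iii), we have
\[
\int(h_\Omega+\lambda g)\,d\mu-c_{\Omega_\lambda}\ge\mathcal J_\mu(\Omega_\lambda)\ge\mathcal J_\mu(\Omega),
\]
with equality at $\lambda=0$. Differentiating the left side at $\lambda=0$ gives $\int g\,d\mu=\int g\,d\mu_\Omega$. Hence $\mu_\Omega=\mu$.

\medskip\noindent\textbf{Step 3.} Uniqueness. By \eqref{eq:first}, every $\Omega$ with $\mu_\Omega=\mu$ minimizes $\mathcal J_\mu$. Let $\Omega_0$ and $\Omega_1$ be two such domains, and let $\Omega_{1/2}=\frac12\Omega_0+\frac12\Omega_1$. Support functions are linear under Minkowski addition. So the inequality $\mathcal J_\mu(\Omega_{1/2})\ge\frac12\mathcal J_\mu(\Omega_0)+\frac12\mathcal J_\mu(\Omega_1)$ forces equality in \eqref{eq:BM}. Theorem \ref{thm:BM} gives the uniqueness statements.

\medskip\noindent\textbf{Step 4.} Continuity. The map $\Omega\mapsto\mu_\Omega$ is continuous by Theorem \ref{thm:hadamard}(ii). Conversely, let $\mu_j=\mu_{\Omega_j}\rightharpoonup\mu\in\mathcal S$, where $\Omega_j$ is centered in case (i). Then $\bar\mu_j\to\bar\mu$ and $\delta_{\mu_j}\to\delta_\mu>0$, and $\mathcal J_{\mu_j}(\Omega_j)\le\mathcal J_{\mu_j}(B_1)$ is bounded above. By \eqref{eq:coercive}, the sequence $\Omega_j$ is precompact in $\cK$. Each limit $\Omega$ satisfies $\mu_\Omega=\mu$, so Step 3 identifies it.
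\end{proof}

\section{Remarks on special cases}\label{sec:rem}

\subsection{Homogeneous Hamiltonians}
In the homogeneous case Theorem \ref{thm:BM} takes the classical form. We do not use the normalization \eqref{eq:H} here.

\begin{cor}
Assume $(\mathcal A_1)$, let $H$ be positively homogeneous of degree $p$, and let $f=0$ and $q=p/(p-1)$. Then $c_\Omega<0$ on $\cK$, and in the notation of Theorem \ref{thm:BM},
\[
|c_{\Omega_t}|^{-1/q}\ge(1-t)|c_{\Omega_0}|^{-1/q}+t\,|c_{\Omega_1}|^{-1/q},
\]
with equality if and only if $\Omega_0$ and $\Omega_1$ are homothetic.
\end{cor}

\begin{proof}
Using $\delta|x|^2$ with small $\delta>0$ in \eqref{eq:def-c} shows that $c_\Omega<0$. The scaling $w\mapsto s^{2-q}w(\cdot/s)$ gives $c_{s\Omega}=s^{-q}c_\Omega$. Let $a_i=|c_{\Omega_i}|^{-1/q}$. The domains $\Omega_i/a_i$ both have eigenvalue $-1$. Apply Theorem \ref{thm:BM} to them with parameter $ta_1/((1-t)a_0+ta_1)$.
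\end{proof}

\subsection{The quadratic case}
Let $H(\xi)=|\xi|^2$, and normalize $w=e^{-u}$ in $L^2(\Omega)$. Then $m=w^2$ and $H(Du)^2m=|Dw|^4/w^2$. If $\Omega$ is smooth, then $w\sim|Dw|\,d$ and $|Du|\sim1/d$ at the boundary. So \eqref{eq:trace} gives $\theta_\Omega=|Dw|^2$, and \eqref{eq:hadamard} is Hadamard's formula. For $f=0$, Theorem \ref{thm:minkowski}(i) recovers the existence and uniqueness results of \cite{J2,Col}.

For capacity, smooth positive data in the Minkowski problem produce smooth domains \cite{J1}. We have not proved the analogous statement here.

\begin{quest}
Suppose that $H$ and $f$ are smooth and that $\mu_\Omega$ has a smooth positive density on $\Sph$. Under which further conditions on $H$ must $\partial\Omega$ be smooth?
\end{quest}

\appendix

\section{Existence and gradient estimates for steep solutions}\label{ap:a}

We use the following result \cite[Theorem 5.1 and its proof]{CIL}. If $F$ is continuous and degenerate elliptic and $g$ is uniformly continuous, then $v+F(Dv,D^2v)=g$ has a viscosity solution on $\R^n$ with at most linear growth, and the comparison principle holds in that class.

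\begin{proof}[Proof of Proposition \ref{prop:exist}]
For integers $k\ge1+\max_{\overline\Omega}|Df|$, let
\[
f_k(x)=\min_{y\in\overline\Omega}\big(f(y)+k|x-y|\big).
\]
This function is convex and Lipschitz, it equals $f$ on $\Omega$, and $f_k\ge k\dist(\cdot,\Omega)-C$. Let $u_k$ be the solution with at most linear growth of
\begin{equation}\label{eq:penalized}
\frac1ku_k+H(Du_k)-\Delta u_k=f_k\qquad\text{in }\R^n .
\end{equation}
Comparison with translates shows that $u_k$ is Lipschitz. By elliptic regularity, $u_k\in \mathrm C^2\cap W^{3,s}_{\mathrm{loc}}$ for all $s<\infty$. Comparison with constants gives $u_k/k\ge-C$. Comparison with a mollification of $kf_k$, plus or minus a constant, shows that $u_k-kf_k$ is bounded. Below, $C$ is independent of $k$, while $C_k$ may depend on it.

\medskip\noindent\textbf{Step 1.} The function $u_k$ is convex. Let $\Phi(x,y)=2u_k(z)-u_k(x)-u_k(y)$, where $z=(x+y)/2$. It is bounded above, since $f_k$ is convex. For $\delta\in(0,1)$, consider a maximum point of $\Phi-\delta\langle x\rangle-\delta\langle y\rangle$. There, $Du_k(x)$ and $Du_k(y)$ lie within $\delta$ of $Du_k(z)$, and
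\[
2\Delta u_k(z)-\Delta u_k(x)-\Delta u_k(y)\le2n\delta .
\]
By \eqref{eq:penalized} and the convexity of $f_k$, we get $\Phi\le C_k\delta$ at this point. Hence $\Phi-\delta\langle x\rangle-\delta\langle y\rangle\le C_k\delta$ everywhere. Letting $\delta\to0$ gives $\Phi\le0$.

\medskip\noindent\textbf{Step 2.} We have $|u_k(0)|/k\le C$. Let $q=p/(p-1)$, and let $\chi\in \mathrm C_c^\infty(B_\kappa)$ be radial and nonnegative with $\int\chi^q\,dx=1$. Multiplying \eqref{eq:penalized} by $\chi^q$ and using Jensen's inequality, we get
\[
\frac{u_k(0)}k+\int H(Du_k)\chi^q\,dx\le C+q\int\chi^{q-1}|D\chi||Du_k|\,dx .
\]
Since $(q-1)p=q$, Young's inequality and \eqref{eq:H} give the upper bound. The lower bound was noted above.

\medskip\noindent\textbf{Step 3.} The lower gradient bound. By convexity, $u_k(x)\le u_k(0)+x\cdot Du_k(x)$. Hence \eqref{eq:penalized} gives
\[
|D^2u_k|\le\Delta u_k\le C\langle Du_k\rangle^p-k\dist(x,\Omega)\qquad\text{in }B_{2/\kappa}.
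\]
So the functions $\langle Du_k\rangle^{1-p}$ are $C$-Lipschitz in $B_{2/\kappa}$, and they tend to $0$ at each point of $B_{2/\kappa}\setminus\overline\Omega$. Consequently
\[
\limsup_{k\to\infty}\langle Du_k(x)\rangle^{1-p}\le Cd(x)\qquad\text{for }x\in\Omega .
\]

\medskip\noindent\textbf{Step 4.} The upper gradient bound. We use Bernstein's method, as in \cite{LL}. In $\Omega$ we have $\Delta u_k\ge H(Du_k)-C$. Hence $Y=\langle Du_k\rangle^2$ satisfies
\[
\Delta Y-DH(Du_k)\cdot DY=2|D^2u_k|^2+\frac2k|Du_k|^2-2Df\cdot Du_k\ge C^{-1}Y^p-C\qquad\text{in }\Omega .
\]
Fix $x_0\in\Omega$, and let $\delta=d(x_0)$ and $\ell(x)=(\delta^2-|x-x_0|^2)/\delta$. At a maximum point of $Y\ell^{2\sigma}$ in $B(x_0,\delta)$ we have $|DY|\le CY/\ell$ and $\Delta Y\le CY/\ell^2$. At that point
\[
Y^p\le C\big(1+Y\ell^{-2}+Y^{(p+1)/2}\ell^{-1}\big).
\]
Since $Y\ge1$ and $\ell\le1/\kappa$, this implies $Y^{(p-1)/2}\ell\le C$, that is, $Y\ell^{2\sigma}\le C$. Therefore $\langle Du_k(x_0)\rangle\le Cd(x_0)^{-\sigma}$.

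\medskip\noindent\textbf{Step 5.} By Steps 2 and 4 and interior estimates, along a subsequence we have $-u_k(0)/k\to c$ and $u_k-u_k(0)\to u$ in $\mathrm C^2_{\mathrm{loc}}(\Omega)$. The limit $u$ is convex and solves $H(Du)-f-\Delta u=c$, with $|c|\le C$. Steps 3 and 4 give $\langle Du\rangle\asymp d^{-\sigma}$.
\end{proof}

\end{document}
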